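\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\lk}{\mathtt{lk}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Legendrian Hopf links in lens spaces up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify Legendrian Hopf links in $L(p,q)$ up to Legendrian isotopy,
for all contact structures outside an explicit finite list. In every
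overtwisted structure, listed or not, each coarse equivalence class of
exceptional Hopf links splits into several isotopy classes.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{section:intro}
Let $M$ be the lens space $L(p,q)$, $0<q<p$. A \emph{Hopf link} in $M$ is
an ordered, oriented link $L=L_0\sqcup L_1$ made up of the two spines of a
genus~$1$ Heegaard splitting. On Heegaard tori we use coordinates in which
the meridians $\mu_0,\mu_1$ of the solid tori around $L_0,L_1$ have slope
$0$ and $-p/q$, so that
$H_1(M)=H_1(T^2)/\langle\mu_0,\mu_1\rangle\cong\Z_p$.
Contact structures are positive and cooriented, and contactomorphisms
preserve the coorientation. A Legendrian link in an overtwisted manifold
is \emph{loose} if its complement is overtwisted, and \emph{exceptional}
otherwise.

Legendrian Hopf links have been classified up to coarse equivalence, that
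is, up to ambient contactomorphism. This was done for $S^3$ by Geiges and
Onaran~\cite{geon20}, and for $L(p,1)$, without Giroux torsion, by
Chatterjee, Geiges and Onaran~\cite{cgo}. Chatterjee~\cite{chat25} has
since treated exceptional links in all $L(p,q)$, with or without torsion.

In this paper we pass from coarse equivalence to Legendrian isotopy.
Write $n(L)$ for the number of Legendrian isotopy classes of links that are
coarsely equivalent and smoothly isotopic to~$L$. Given the coarse
classification, the isotopy classification amounts to computing~$n(L)$.
This number depends on the contact mapping class group, which has been
studied by Vogel~\cite{voge18} for overtwisted structures on $S^3$, and
determined by Min~\cite{min22} for universally tight lens spaces. For
overtwisted lens spaces it does not seem to have been known.

Two definitions are needed. First, suppose that the exterior of $L$ (the
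complement of standard neighbourhoods) is tight. Cut it into basic slices
along convex tori $T_0,\ldots,T_m$, ordered from $L_0$ to~$L_1$. Let
$v_i\in H_1(T^2)$ be the class of a dividing curve of $T_i$, oriented so
that $v_{i-1}\bullet v_i=-1$. The relative Euler class of the $i$th slice is
dual to $\eps_i(v_i-v_{i-1})$, where $\eps_i=\pm1$ is its \emph{sign}. Set
\[ e(T_j):=\sum_{i=1}^j\eps_i(v_i-v_{i-1})\in H_1(M).\]
Then $e(T_m)$ is the Euler class $e(\xi)$. The torus $T_j$ is \emph{mixed}
if $\eps_j\neq\eps_{j+1}$. We define
\[ d(L):=\bigl|H_1(M)/\langle e(\xi),\ e(T):T\text{ mixed}\rangle\bigr|,\]
where all decompositions into basic slices are allowed. This is a divisor
of~$p$. Tightness forces the signs to agree wherever a Farey path can be
shortened. So $d(L)$ can be read off from the signs along the shortest
path and their shuffles within continued fraction blocks.

Secondly, the shortest decreasing Farey paths from $-1/t$, $t\geq1$, to
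$-p/q$ fit together into a sequence $\ldots,u_2,u_1,u_0=-p/q$. We call
$u_k$ a \emph{corner} if $|u_{k-1}\bullet u_{k+1}|\geq3$. A \emph{half twist}
is a $T^2$-invariant contact structure on $T^2\times[0,1]$ that turns by the
angle $\pi$, with each boundary torus made convex with two dividing curves.
Let $\xi_{1/2}$ be the overtwisted structure on $S^3$ with $d_3=1/2$.
We call a contact structure on $M$ \emph{critical} if
\begin{itemize}
\item[(i)] it is the connected sum of a tight structure with $\xi_{1/2}$, or
\item[(ii)] it consists of two tight Heegaard solid tori and a half twist
between them, whose boundary slope is a corner.
\end{itemize}
There are finitely many corners, and hence finitely many critical
structures up to isotopy. On $L(p,1)$ the only corner is $-1$.

The main theorem places no restriction on Giroux torsion.

\begin{thm}
\label{thm:main}
Let $L$ be a Legendrian Hopf link in $(L(p,q),\xi)$.
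\begin{itemize}
\item[(a)] If $\xi$ is tight, then $n(L)=1$. In fact, the smooth isotopy
class and the rational classical invariants determine $L$ up to Legendrian
isotopy.
\item[(b)] If $\xi$ is overtwisted and not critical, then
\begin{itemize}
\item[(b1)] $n(L)=1$ for $L$ loose;
\item[(b2)] $n(L)=2d(L)$ for $L$ exceptional.
\end{itemize}
\item[(c)] If $\xi$ is critical and $L$ is exceptional, then
$n(L)\geq 2d(L)$.
\end{itemize}
\end{thm}

Thus, no exceptional Hopf link is determined up to isotopy by its classical
invariants. For the links in \cite[Theorem~1.2]{cgo}, where
$\tb_{\Q}(L_i)=\ttt_i+\frac1p$, the numbers are as follows.

\begin{cor}
\label{cor:p1}
Let $L$ be an exceptional positive Hopf link in $L(p,1)$ with minimally
twisting exterior.
\begin{itemize}
\item[(1)] If $\ttt_0\geq0$ and $\ttt_1>0$ (cases (c) and (d) of
\cite{cgo}), then $n(L)=4$ if $p$ is even and the exterior is universally
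tight, and $n(L)=2$ otherwise.
\item[(2)] If $\ttt_0=0$ and $\ttt_1\leq0$ (case (b) of \cite{cgo}), then
$n(L)\geq2p$.
\end{itemize}
\end{cor}

Part (b) of Theorem~\ref{thm:main} rests on the next result. Write $\CC$
and $\FF$ for the spaces of contact structures and of cooriented plane
fields on $M$. Let $G$ be the group of contact isotopy classes of those
contactomorphisms of $(M,\xi)$ that are smoothly isotopic to the identity.

\begin{thm}
\label{thm:mcg}
If $\xi$ is overtwisted and not critical, then
\[ \pi_1(\CC,\xi)\cong\pi_1(\FF,\xi)\cong
\Z_2\oplus H_1(M)/\langle e(\xi)\rangle,\]
and $G$ is the quotient of this group by a subgroup of the second summand.
\end{thm}

The summand $\Z_2$ is the analogue of Dymara's invariant
for~$S^3$~\cite{dyma01}. As in the work of Dymara and Vogel, the main task is
to join any two overtwisted discs by a chain of disjoint ones. We do this in
Section~\ref{section:discs} by induction along the sequence $u_k$, with
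Vogel's theorem as the starting point. The inductive step uses a description
of two disjoint bypasses on a torus (Section~\ref{section:bypass}). The
same description yields the contactomorphisms of the link exterior
(Section~\ref{section:exterior}) and the tight case
(Section~\ref{section:tight}). The method of cutting along convex surfaces
in these two sections follows Colin~\cite{coli97}, Giroux and
Massot~\cite{gima17}, and Min~\cite{min22}. What remains is a computation
with plane fields, given in Sections \ref{section:loops}
and~\ref{section:exceptional}.

\begin{rem}
The classification is incomplete for the critical structures. There we
obtain only the lower bound (c), and no result on loose links. On $L(p,1)$
there are at most $p$ such structures, and the exact value of $n(L)$ remains
open in cases (b) and (e) of~\cite{cgo}. Some exceptions to
Theorem~\ref{thm:mcg} are to be expected, since $(S^3,\xi_{1/2})$ contains
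non-isotopic overtwisted discs~\cite{voge18}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bypasses on tori}
\label{section:bypass}
\subsection{Background}
We use convex surface theory as in~\cite{hond00I}. Unless stated otherwise,
a convex torus has two essential dividing curves. A \emph{layer} is a contact
$T^2\times[0,1]$ with convex boundary. It is \emph{invariant} if it is a
vertically invariant neighbourhood of a convex torus. A \emph{standard} solid
torus is a tight one with longitudinal dividing curves; it is a standard
neighbourhood of a Legendrian knot. We need the following results of
Giroux~\cite{giro00} and Honda~\cite{hond00I},
\begin{itemize}
\item[(T1)] A tight layer is invariant or a stack of basic slices. If it
twists by less than $\pi$, it is determined by its boundary and its relative
Euler class, up to a diffeomorphism fixing the boundary. Otherwise it is
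universally tight. A layer with a mixed torus is not universally tight.
\item[(T2)] The tight solid tori with a given boundary slope are those
obtained from a standard one by attaching basic slices, of arbitrary signs,
along the shortest Farey path from the meridian to that slope. A standard
solid torus stays standard if one attaches a basic slice that ends at another
longitude and does not contain the meridional slope.
\end{itemize}
and of Eliashberg \cite{elia89,elia92}, see also~\cite{elmi21}.
\begin{itemize}
\item[(E1)] A tight structure on a ball is determined up to isotopy by its
germ along the boundary. Its contactomorphisms fixing the boundary form a
connected group.
\item[(E2)] Let $A\subset M$ be compact with connected complement. Fix a
contact structure near $A$ that has an overtwisted disc in~$A$. Then the
space of contact structures extending it is weakly equivalent, by inclusion,
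to the space of plane fields extending it.
\end{itemize}

Consider a solid torus with boundary ruled by Legendrian meridians, or a
layer with both boundary tori ruled by the same slope. A \emph{cutting} disc
or annulus is a convex meridional disc or vertical annulus bounded by ruling
curves. Any two of them are joined by a finite sequence of cutting surfaces in
which neighbours are disjoint. This is Colin's isotopy
discretisation~\cite{coli97}; it follows from the genericity of convex
surfaces.

Finally, two smoothly isotopic Legendrian knots in any contact $3$-manifold
become Legendrian isotopic after suitable stabilisations~\cite{dige09}.

\subsection{Two disjoint bypasses}
Let $T$ be a convex torus whose ruling curves meet each dividing curve at
least twice. Let $b,b'$ be disjoint bypasses on the same side of $T$, attached
along ruling arcs. Write $T_b$, $T_{b'}$, $T_{bb'}$ for the tori obtained by
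attaching one or both of them. We choose coordinates $(x,y)\in\R^2/\Z^2$
in which the dividing curves of $T$ are $\{x=0\}$ and $\{x=1/2\}$, the ruling
slope is $\kappa\in(0,1)$, and $T_b,T_{b'}$ have slope~$0$. The \emph{sign} of
$b$ is that of the basic slice between $T$ and $T_b$. It records which dividing
curve contains the midpoint of the attaching arc.

\begin{lem}
\label{lem:pair}
One of the following holds.
\begin{itemize}
\item[(A)] The signs agree, the attaching arcs are parallel, and $T_{bb'}$
cobounds an invariant layer with each of $T_b$ and~$T_{b'}$.
\item[(B)] The signs agree, $\kappa<1/2$, and $T_{bb'}$ has four dividing
curves of slope~$0$. Each of $T_b,T_{b'}$ is recovered from $T_{bb'}$ by a
bypass whose arc meets three of these curves, and the middle curves of the
two arcs are opposite.
\item[(C)] $T_{bb'}$ has two dividing curves of slope $1/2$. If the signs
agree, then $\kappa>1/2$. If they differ, then so do the signs of the two
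slices from $T_b$ and from $T_{b'}$ to~$T_{bb'}$.
\item[(D)] $T_{bb'}$ has a contractible dividing curve.
\end{itemize}
\end{lem}

\begin{proof}
An attaching arc is a segment of slope $\kappa$ and horizontal length~$1$.
Its end points cut a dividing curve into intervals $J$ and $J^*$ of length
$\kappa$ and $1-\kappa$. Closing the arc with $J$ gives a curve of slope~$0$,
and closing it with $J^*$ a curve of slope~$1$. Each of these has an annular
neighbourhood that meets the dividing set in two spanning arcs.

The local picture of a bypass attachment shows the following. In the annulus
of slope $1$, the spanning arcs receive a Dehn twist. In the annulus of
slope~$0$, they are replaced by the core circle and two boundary-parallel arcs,
one at each end. One of these arcs lies in the strip $0<x<1/2$ and the other
in $1/2<x<1$; which is which depends on the sign.

Suppose the signs agree. Then one arc is a vertical translate of the other by
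some $h\in(0,1)$. For $\kappa<h<1-\kappa$ the curves of slope $0$ are disjoint.
The four boundary-parallel arcs then close up to two essential curves, which
alternate with the two core circles. Undoing a bypass amounts to a bypass from
the other side with the core circle as its middle curve. This is~(B). For
$1-\kappa<h<\kappa$ the curves of slope $1$ are disjoint, and two Dehn twists
give slope $1/2$. For all other $h$ the arcs are parallel, and either bypass
is trivial once the other has been attached. This is~(A).

If the signs differ, we may take the arcs to be $y=\kappa x$, $0\leq x\leq1$,
and $y=\kappa x+h$, $1/2\leq x\leq3/2$, with $-1<h<0$. For $h<-\kappa$ the
curves of slope $0$ are disjoint, and the boundary-parallel arcs close up to
contractible curves. For $h>-\kappa$ the midpoint of each arc lies in the
interval $J$ of the other. So the curves of slope $1$ are disjoint, and we
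are in case~(C). All four slices then have Euler class $\pm(1,1)$, and the
last claim of (C) follows by additivity.
\end{proof}

\begin{lem}
\label{lem:four}
In case (B), let $T'$ be obtained from $T_{bb'}$ by a further bypass, on the
side away from $T$, along a ruling arc. Then the layers from $T_b$ and from
$T_{b'}$ to $T'$ are both invariant, or else one is overtwisted and the other
is a half twist.
\end{lem}

\begin{proof}
The three layers between $T_{bb'}$ and $T_b,T_{b'},T'$ each reduce the number
of dividing curves from four to two. Such a layer is $S^1$-invariant over an
annulus. The dividing set of the annulus consists of two spanning arcs and one
boundary-parallel arc, which straddles the middle curve of the
bypass~\cite[Section~5]{hond00I}.

Glue the layer ending at $T'$ to one of the other two. If the middle curves
are adjacent, we get two spanning arcs, hence an invariant layer. If they
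coincide, we get two spanning arcs and a contractible circle, hence an
overtwisted layer~\cite{giro01}. If they are opposite, we get one
boundary-parallel arc at each end and nothing else. This is the dividing set
of a half twist. Since the middle curves for $T_b$ and $T_{b'}$ are opposite,
the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Overtwisted discs in $L(p,q)$}
\label{section:discs}
Call two overtwisted discs \emph{equivalent} if they are joined by a finite
sequence of overtwisted discs in which neighbours are disjoint. Every
neighbourhood of an overtwisted disc contains another one disjoint from it.
Hence contact isotopic discs are equivalent.

\begin{prop}
\label{prop:discs}
If $\xi$ is not critical, all overtwisted discs in $(M,\xi)$ are equivalent.
\end{prop}

In the next two subsections $\xi$ is not critical. An overtwisted submanifold
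$Q\subset M$ is \emph{coherent} if all overtwisted discs in its interior are
equivalent in~$M$. We then write $[Q]$ for their class. Notice that $Q$ is
coherent whenever $M\setminus Q$ is overtwisted.

\subsection{Balls}
We use the following part of the theorem of Chekanov and Vogel
in~\cite{voge18}, where $\xi_{1/2}$ is called $\xi_{-1}$. \emph{For an
overtwisted structure $\eta$ on $S^3$ other than $\xi_{1/2}$, the
contactomorphism group has two components, distinguished by Dymara's
invariant.} By (E2), each component contains a map fixing any given
overtwisted disc, and any two overtwisted discs with the same germ are related
by a contactomorphism. Such discs are therefore contact isotopic. So all
overtwisted discs in $(S^3,\eta)$ are equivalent.

\begin{lem}
\label{lem:ball}
Every overtwisted ball $B\subset M$ with convex boundary is coherent.
\end{lem}

\begin{proof}
We may assume that $M\setminus B$ is tight. Then $\xi$ is the connected sum of
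a tight structure with $(S^3,\eta)$, where $\eta$ is obtained by capping off
$B$ with a Darboux ball. Since $\xi$ is not critical, $\eta$ is not
$\xi_{1/2}$. So two overtwisted discs in $B$ are joined by a sequence
in~$S^3$. This sequence misses some interior point of the Darboux ball. A
contact isotopy supported near that ball pushes the sequence into~$B$ without
moving its two ends.
\end{proof}

\subsection{Solid tori}
\begin{lem}
\label{lem:torus}
Let $V\subset M$ be an overtwisted Heegaard solid torus with meridian $\mu_1$
and convex boundary of slope $u_k$, $k\geq1$. Then $V$ is coherent.
\end{lem}

\begin{proof}
Every overtwisted disc in $V$ misses some cutting disc. So it suffices to
assign to each cutting disc $\Delta$ a class $[\Delta]$ that contains all
overtwisted discs in $V\setminus\Delta$, in such a way that disjoint cutting
discs have the same class. We use induction on~$k$.

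Let $k=1$, so that the dividing curves are longitudes. If one cutting disc, or
two disjoint ones, cut $V$ into tight balls, then each disc has a single arc as
its dividing set, and $V$ is standard by~(E1). This is not the case. So
$V\setminus\Delta$ is an overtwisted ball, and we set
$[\Delta]:=[V\setminus\Delta]$, using Lemma~\ref{lem:ball}. For disjoint
$\Delta,\Delta'$, one component of $V\setminus(\Delta\cup\Delta')$ is
overtwisted, whence $[\Delta]=[\Delta']$.

Now let $k\geq2$. We may assume that $M\setminus V$ is tight. If $\Delta$ has
a closed dividing curve, let $[\Delta]$ be the class of the overtwisted discs
in a thin neighbourhood of~$\Delta$. Otherwise a boundary-parallel dividing
arc gives a bypass $b$ for $\partial V$, arbitrarily close to~$\Delta$.
Removing it leaves a solid torus $V_b$ of slope $u_{k-1}$. By (T2), $V_b$ is
overtwisted, since $V$ is. So $V_b$ is coherent by induction, and we set
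$[\Delta]:=[V_b]$. In either case, $[\Delta]$ contains every overtwisted disc
disjoint from~$\Delta$.

This already gives $[\Delta]=[\Delta']$ for disjoint cutting discs if one of
them has a closed dividing curve. It remains to show that $[V_b]=[V_{b'}]$ for
disjoint bypasses $b,b'$ along meridional arcs. Applied to parallel copies of
$\Delta$, this also proves that $[\Delta]$ is independent of~$b$.

Let $V_{bb'}\subset V_b\cap V_{b'}$ be obtained by removing both bypasses. If
it is overtwisted, we are done. Suppose it is tight; we show that $\xi$ is
critical. In the coordinates of Lemma~\ref{lem:pair} we have $u_k=\infty$,
$u_{k-1}=0$ and $u_{k-2}=1/a$, where
\[ a=|u_k\bullet u_{k-2}|\;\;\;\text{and}\;\;\;
\frac1a\leq\kappa<\frac{1}{a-1}.\]
Cases (A) and (D) contradict the tightness of $V_{bb'}$. So does case (C) with
$\kappa=1/2$, where $V_{bb'}$ has meridional dividing curves. In case (C) with
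$\kappa>1/2$ the slope of $V_{bb'}$ is $u_{k-2}$, and $V$ would be tight
by~(T2). Hence $\kappa<1/2$. This means that $u_{k-1}$ is a corner.

In case (B), a cutting disc of $V_{bb'}$ provides a further bypass. Its removal
leaves a tight solid torus $V'$ of slope $u_{k-1}$. The layers
$V_b\setminus V'$ and $V_{b'}\setminus V'$ are not invariant, because $V_b$ and
$V_{b'}$ are overtwisted. By Lemma~\ref{lem:four}, one of them is a half twist.

In case (C) the signs of $b$ and $b'$ differ. The slopes of the convex tori in
$V_{bb'}$ run from $1/2$ through $\infty$ and $0$ to~$\kappa$. So $V_{bb'}$ is
the union of a basic slice and a tight solid torus $V'$ of slope $0=u_{k-1}$.
The slices $V_b\setminus V_{bb'}$ and $V_{b'}\setminus V_{bb'}$ run from slope
$0$ to $1/2$ and have opposite signs. One of them therefore forms a half twist
together with $V_{bb'}\setminus V'$.

In both cases we may assume that $V_b\setminus V'$ is a half twist. The solid
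torus $M\setminus V_b$ is obtained from the tight $M\setminus V$ by attaching a
basic slice from $u_k$ to $u_{k-1}$, so it is tight by~(T2). Thus $\xi$ is
critical of type~(ii), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discs}]
Given overtwisted discs $D,D'$, choose Legendrian knots $K,K'$ that are
smoothly isotopic to $L_0$, with $K\cap D=\emptyset=K'\cap D'$. After small
stabilisations, $K$ and $K'$ are Legendrian isotopic, and their standard
neighbourhoods have slope $-1/t$ with $t\geq1$. Moving $D'$ by a contact
isotopy, we may assume $K=K'$. Now apply Lemma~\ref{lem:torus} to the exterior
of~$K$.
\end{proof}

\subsection{Loops of contact structures}
The following argument is of a familiar kind; see
\cite{dyma05,ffps,fern24} for closely related statements.

\begin{prop}
\label{prop:h}
For overtwisted $\xi$ the map $\pi_1(\CC,\xi)\to\pi_1(\FF,\xi)$ is surjective.
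If $\xi$ is not critical, it is an isomorphism.
\end{prop}

\begin{proof}
Fix an overtwisted contact ball $B$ whose boundary is convex with disconnected
dividing set, and a non-zero vector in one of its contact planes. Let $\CC^*$ be
the space of pairs $(\eta,f)$ with $\eta\in\CC$ and $f\colon B\to(M,\eta)$ a
contact embedding. Let $\FF^*$ be the space of plane fields together with a
non-zero vector in one of their planes. Evaluation gives a map of fibrations
\[ \begin{array}{ccccc}
\EE & \longrightarrow & \CC^* & \longrightarrow & \CC\\
\downarrow && \downarrow && \downarrow\\
S\xi & \longrightarrow & \FF^* & \longrightarrow & \FF.
\end{array}\]
Here $\EE$ is the space of contact embeddings $B\to(M,\xi)$, and $S\xi$ is the
complement of the zero section in~$\xi$. Both $\CC^*$ and $\FF^*$ also fibre
over spaces equivalent to the frame bundle of $M$, and (E2) identifies these
fibres. So the middle arrow is a weak equivalence. Since $S\xi$ is connected,
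surjectivity follows.

Let $A$ be a non-empty union of finitely many disjoint overtwisted discs.
Consider the same diagram with all plane fields equal to $\xi$ near $A$, and
all embeddings avoiding~$A$. By (E2) the right-hand arrow is now a weak
equivalence as well. Hence the space $\EE_A\subset\EE$ of embeddings avoiding
$A$ is weakly equivalent to $S\xi|_{M\setminus A}$. In particular, $\EE_A$ is
non-empty and connected, and $\pi_1\EE_A\to\pi_1S\xi$ is onto.

Every neighbourhood of $\partial B$ is overtwisted on both sides, so $\EE$ is
the union of the $\EE_D$ over all overtwisted discs~$D$. For disjoint $D,D'$ the
sets $\EE_D$ and $\EE_{D'}$ intersect. If $\xi$ is not critical,
Proposition~\ref{prop:discs} shows that $\EE$ is connected. Injectivity now
follows from the two exact homotopy sequences.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Contactomorphisms of the link exterior}
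\label{section:exterior}
Suppose that a contact structure is invariant, near a torus $T$, under a circle
action preserving~$T$. Twisting a collar of $T$ by any fraction of a full turn
yields a contact structure that is unchanged outside the collar. By Gray
stability, the full Dehn twist therefore defines an isotopy class of
contactomorphisms. A convex torus in standard form has such an action, with
orbits parallel to the dividing curves. We call the resulting class the
\emph{twist along}~$T$.

\begin{prop}
\label{prop:twists}
For a tight layer $N$, the group of isotopy classes of contactomorphisms fixing
$\partial N$ is generated by the twists along boundary-parallel convex tori.
\end{prop}

\begin{proof}
Let $H$ be the normal subgroup generated by the twists, and let $\phi$ be a
contactomorphism fixing $\partial N=T_-\cup T_+$. Let $s_0,\ldots,s_\ell$ be the
shortest Farey path, in the direction of twisting, from the slope of $T_-$ to
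that of~$T_+$. We regard the $s_i$ as vectors with $s_{i-1}\bullet s_i$ constant.
Let $h$ be the number of complete half turns in~$N$. We use induction on
$(h,\ell)$, ordered lexicographically.

As usual, Giroux flexibility turns isotopies through convex surfaces into
contact isotopies~\cite{gima17}. We allow the boundaries of cutting annuli and
bypasses to slide along the dividing curves of $T_\pm$. A full turn of this
kind changes $\phi$ by a twist along $T_\pm$, which lies in~$H$.

\emph{Standard solid tori and invariant layers.}
In a standard solid torus, two disjoint cutting discs have a single dividing
arc each. By (E1) they cobound a product, so they are isotopic through convex
discs. A contactomorphism fixing the boundary can thus be isotoped to fix a
cutting disc, and then to the identity by~(E1).

If $N$ is invariant, choose a ruling that meets each dividing curve once. The
dividing set of a cutting annulus consists of two spanning arcs, since otherwise
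there would be a Legendrian curve of the ruling slope with zero twisting. Two
disjoint cutting annuli cobound a standard solid torus, so they are isotopic
through convex annuli. Modulo $H$, the map $\phi$ can therefore be made to fix a
cutting annulus. Its complement is a standard solid torus, so $\phi\in H$.

\emph{Choice of ruling.}
In the remaining cases we choose the ruling slope $r$ so that every cutting
annulus has a boundary-parallel arc ending on~$T_-$. Call $N$ a \emph{double
slice} if $(h,\ell)=(0,2)$ and $s_0+s_2=2s_1$. For a double slice take
$r=s_1+s_2$, so that $\kappa=1/3$. For all other $N$ with $\ell\geq1$ take
$r=2s_\ell-s_{\ell-1}$. In both cases $|r\bullet s_0|>|r\bullet s_\ell|$, which
forces the arc to exist. If $\ell=0$ and $h\geq1$, take $r$ with $\kappa=1/2$.
If all four dividing arcs of a cutting annulus were spanning, its complement
would be a standard solid torus, and $N$ would be invariant.

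From now on, a bypass means one for $T_-$ along a ruling arc. The torus $T_b$
cuts $N$ into a basic slice and a layer with smaller $(h,\ell)$. Each bypass
misses some cutting annulus, and each cutting annulus supplies a bypass. So $b$
and $\phi(b)$ are joined by a sequence of bypasses in which neighbours are
disjoint.

\emph{Basic slices.}
Here $\kappa=1/2$ and all bypasses have the same sign. So disjoint bypasses
$b,b'$ are in case (A) of Lemma~\ref{lem:pair}. A neighbourhood of $b$, $b'$ and
the strip between their arcs is a tight ball. Slide $b'$ within this ball until
it has the same attaching arc as~$b$. By (E1), some contactomorphism of the ball,
fixing its boundary, takes $b$ to $b'$, and this map is isotopic to the identity.
Hence $b$ and $\phi(b)$ are isotopic through bypasses. Modulo $H$, the map $\phi$
is then supported in the invariant layer between $T_b$ and $T_+$, so $\phi\in H$.

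\emph{The inductive step.}
Let $N$ be neither invariant nor a basic slice. A contactomorphism preserving the
isotopy class of the convex torus $T_b$ can be isotoped to fix $T_b$ pointwise.
Indeed, the homologically trivial diffeomorphisms of $T_b$ that preserve the
signed dividing set form a connected group. By induction we conclude:
\begin{equation}
\label{eqn:stab}
\text{the stabiliser of the isotopy class of $T_b$ lies in $H$.}
\end{equation}
Write $b\approx b'$ if $H$ takes the isotopy class of $T_b$ to that of $T_{b'}$.
By \eqref{eqn:stab} it suffices to prove $b\approx\phi(b)$.

First, disjoint bypasses of the same sign satisfy $b\approx b'$. In case (A) the
tori are isotopic. In case (B) the imbalance principle gives a further bypass for
$T_{bb'}$ in the layer up to~$T_+$. Since $N$ is tight, Lemma~\ref{lem:four} shows
again that $T_b$ and $T_{b'}$ are isotopic. In case (C) we have $\kappa>1/2$. Then
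$\ell\geq2$, and by our choice of $r$ the layer $N$ is not a double slice. The tori
$T_b,T_{b'}$ lie in the double slice between $T_-$ and $T_{bb'}$. By (T1) they are
related by a contactomorphism of it, which lies in $H$ by induction.

Secondly, disjoint bypasses of opposite signs are in case (C), and then $h=0$
by~(T1). Let $(b,b')$ and $(c,c')$ be two such pairs with $b\approx c$. By the proof
of Lemma~\ref{lem:pair}, the two pairs of attaching arcs differ by sliding. The
layers beyond $T_{bb'}$ and $T_{cc'}$ are contactomorphic by~(T1). So there is a
contactomorphism $\psi$ of $N$, fixing the boundary, that takes $T_b,T_{b'}$ to
$T_c,T_{c'}$ up to isotopy. From $b\approx c$ and \eqref{eqn:stab} we get $\psi\in H$.
Hence $b'\approx c'$.

It follows that the sequence from $b$ to $\phi(b)$ meets at most one
$\approx$-class of each sign. Since $b$ and $\phi(b)$ have the same sign,
$b\approx\phi(b)$.
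\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hopf links in tight $L(p,q)$}
\label{section:tight}
Let $V$ be a tight solid torus with meridian $\mu_1$ and boundary slope $u_k$,
$k\geq1$. Call a Legendrian spine of $V$ \emph{maximal} if its standard
neighbourhood has slope~$u_1$. Factoring the exterior of a spine into basic slices
shows that every Legendrian spine is a stabilisation of a maximal one. The next
lemma is close to the arguments in~\cite{min22}.

\begin{lem}
\label{lem:spine}
Any two maximal spines with the same orientation are Legendrian isotopic in~$V$.
\end{lem}

\begin{proof}
For $k=1$ both exteriors are invariant layers. So the spines are related by a
contactomorphism of the standard solid torus $V$ fixing the boundary. As we have
seen, this map is isotopic to the identity.

For $k\geq2$, every maximal spine lies in $V_b$ for some bypass $b$ along a
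meridional arc, where $V_b$ is as in Lemma~\ref{lem:torus}. By induction, $V_b$
contains a single isotopy class of maximal spines. Any two such bypasses are joined
by a sequence of disjoint ones. So it suffices to compare $V_b$ and $V_{b'}$ for
disjoint $b,b'$. In cases (A) and (B) they are isotopic, by Lemmas \ref{lem:pair}
and~\ref{lem:four}. In case (C), the tightness of $V$ forces $\kappa>1/2$. Then
$V_{bb'}$ has slope $u_{k-2}$ with $k\geq3$, and it contains a spine that is maximal
in both $V_b$ and~$V_{b'}$.
\end{proof}

Now let $L,L'$ be smoothly isotopic Legendrian Hopf links in a tight $M$, with the
same rational classical invariants. By \cite[Theorem~1.5]{min22}, rational unknots
in a tight lens space are determined up to Legendrian isotopy by their knot type,
$\tb_{\Q}$ and $\rot_{\Q}$. So we may assume $L_0=L_0'$. The exterior of this knot
is a tight solid torus of slope $-1/t$ with $t\geq1$. In it, $L_1$ and $L_1'$ are
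spines with the same orientation. By Lemma~\ref{lem:spine} they are stabilisations
of the same knot, and the classical invariants determine the number of
stabilisations of each sign. This proves Theorem~\ref{thm:main}~(a).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Loops of plane fields}
\label{section:loops}
Fix an action of $T^2$ on $M$, conjugate to the linear one, and an invariant
metric. Its regular orbits are Heegaard tori, and $\partial_z$ denotes their unit
normal. We identify a plane field with its unit normal field~$\nu$.

\subsection{The fundamental group of $\FF$}
Let $\GG$ be the group of sections of the bundle of groups $\mathrm{Spin}(TM)$, with
fibre~$S^3$. It acts on $\FF$ by rotations. Its orbits are the homotopy classes over
the $2$-skeleton. The stabiliser of $\xi$ is $\mathrm{Map}(M,S^1)\simeq S^1$. Hence
\[ \pi_1(\FF,\xi)=\pi_1\GG/\langle\gamma\rangle,\]
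where $\gamma$ is the loop of rotations about $\nu$ through the angle~$4\pi$.

The Pontryagin--Thom construction identifies $\pi_1\GG$ with the framed bordism
group of links in $M\times(0,1)$. This gives an exact sequence
\[ 0\longrightarrow\Z_2\longrightarrow\pi_1\GG\longrightarrow H_1(M)
\longrightarrow0,\]
in which $\Z_2=\pi_4(S^3)$ is represented by a loop supported in any given ball.

For $x\in M$, let $g_x\in\GG$ be the radially symmetric section supported in a small
ball about~$x$. It rotates about the radial direction, by an angle decreasing from
$2\pi$ at $x$ to $0$ at the boundary, and it has degree $\pm1$. For a loop $c$ in $M$
set
\[ P(c):=\bigl[t\mapsto g_{c(t)}g_{c(0)}^{-1}\bigr]\in\pi_1\GG.\]
This is a homomorphism $H_1(M)\to\pi_1\GG$ that splits the sequence up to sign.
Notice that $P(c)$ is supported near~$c$.

\begin{lem}
\label{lem:formal}
We have $\gamma=\pm P(e(\xi))$. Hence
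$\pi_1(\FF,\xi)\cong\Z_2\oplus H_1(M)/\langle e(\xi)\rangle$, where the second summand
is the image of~$P$.
\end{lem}

\begin{proof}
The loop $\gamma$ takes the value $-1$ along $M\times\{1/2\}$, with derivative in the
direction of~$\nu$. After perturbing it by a section of $\xi$, the preimage of $-1$ is
the zero set of that section. So $\gamma$ maps to $\pm e(\xi)$ in $H_1(M)$.

It remains to see that $\gamma$ lies in the image of~$P$. Choose a trivialisation of
$TM$. Rotate through $2\pi$ about $\nu$, and through $-2\pi$ about the first basis
vector. The resulting loop lifts to a loop $\beta$ in~$\GG$. The rotation through
$4\pi$ about a basis vector is contractible in $\GG$, so $\gamma=2\beta$. Every element
of $2\pi_1\GG$ lies in the image of~$P$.
\end{proof}

\subsection{Rotating a solid torus}
Let $W$ be an invariant Heegaard solid torus with meridian~$\mu_0$. Suppose that, near
$\partial W$, the plane field $\xi$ is $T^2$-invariant and tangent to $\partial_z$. For
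$w\in H_1(T^2)$, let $\lambda(W,w)$ be the loop that rotates $\xi|_W$ by the circle
subgroup $w$ and leaves $\xi$ unchanged outside~$W$. Its class is additive in~$w$.

Choose a nowhere vanishing invariant unit vector field $X$ on $W$ that equals
$\partial_z$ outside a thin neighbourhood of the spine. After a generic perturbation of
$\xi$, the sets $C_\pm=\{\nu=\pm X\}$ are links in the interior of $W$, oriented as
preimages. The class $[C_+]+[C_-]$ is dual to the Euler class of $\xi|_W$ relative
to~$\partial_z$.

\begin{lem}
\label{lem:rotate}
Let $w$ be a longitude of $W$, and embed $W$ as an unknotted solid torus in $S^3$ so that
$w$ is the Seifert longitude. Then, up to a universal sign,
\[ [\lambda(W,w)]=\lk(C_+,C_-)\,P(w)\in\pi_1(\FF,\xi).\]
\end{lem}

\begin{proof}
The circle action $R_t$ defined by $w$ is free on $W$, and its orbits generate $H_1(W)$.
So there is an $R_t$-invariant plane field $\eta$ on $W$ that agrees with $\xi$ near
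$\partial W$ and is homotopic to $\xi$ over the $2$-skeleton, relative to the boundary.
After a homotopy we have $\xi=g_x^k\cdot\eta$ for some $k\in\Z$ and $x\in W$. The rotated
plane field is then
\[ g_{R_t(x)}^k\cdot\eta=g_{R_t(x)}^kg_x^{-k}\cdot\xi,\]
so the loop represents $kP(w)$.

The number $\lk(C_+,C_-)$ is invariant under homotopies relative to the boundary. It
vanishes for $\eta$, where $C_\pm$ consist of orbits. Acting by $g_x$ adds a small Hopf
link, of a fixed sign, to $(C_+,C_-)$. So this number equals $k$ up to that sign.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Loose and exceptional Hopf links}
\label{section:exceptional}
By Gray stability, $G$ is the cokernel of the map $\pi_1\Diff_0(M)\to\pi_1(\CC,\xi)$.
The group $\Diff_0(M)$ has the homotopy type of the identity component of the isometry
group~\cite{bakl19,hkmr12}, in which $T^2$ is a maximal torus. So $\pi_1\Diff_0(M)$ is
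generated by circle subgroups of~$T^2$.

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
The isomorphisms come from Proposition~\ref{prop:h} and Lemma~\ref{lem:formal}. As a
plane field, $\xi$ is homotopic to one that is invariant, and tangent to $\partial_z$,
outside a solid torus~$W$. The longitudes of $W$ generate $H_1(T^2)$. By
Lemma~\ref{lem:rotate}, $\pi_1\Diff_0(M)$ maps into the image of~$P$.
\end{proof}

Consider an orientation-preserving diffeomorphism that preserves the smooth isotopy
class of~$L$. It is isotopic to one supported in the exterior, hence to a Dehn twist
along a Heegaard torus, and hence to the identity. It follows that
\[ n(L)=[G:G_L]=[\pi_1(\CC,\xi):\Lambda],\]
where $G_L\subset G$ is the stabiliser of the Legendrian isotopy class of $L$, and
$\Lambda$ is its preimage in $\pi_1(\CC,\xi)$.

\subsection{Loose links}
Let $D$ be an overtwisted disc disjoint from~$L$. By Lemma~\ref{lem:formal}, the group
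$\pi_1(\FF,\xi)$ is generated by loops supported away from $L\cup D$. By (E2) these can
be taken to be loops of contact structures, constant near $L\cup D$, and such loops lie
in~$\Lambda$. If $\xi$ is not critical, Proposition~\ref{prop:h} gives
$\Lambda=\pi_1(\CC,\xi)$. This proves Theorem~\ref{thm:main}~(b1).

\subsection{Exceptional links}
Parts (b2) and (c) of Theorem~\ref{thm:main} follow at once from
Proposition~\ref{prop:h} and the next statement.

\begin{prop}
\label{prop:image}
If the exterior $N$ of $L$ is tight, the image of $\Lambda$ in $\pi_1(\FF,\xi)$ is
generated by the classes $P(e(T))$ with $T$ mixed. In particular, it has index $2d(L)$.
\end{prop}

\begin{proof}
Every element of $G_L$ has a representative that fixes standard neighbourhoods of $L_0$
and $L_1$, see \cite[Section~2]{min22}. By Proposition~\ref{prop:twists}, $G_L$ is
generated by twists along convex tori in~$N$.

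If $N$ is invariant, these twists are trivial in $G$, because a standard solid torus can
be rotated along its spine. Moreover, $\xi$ is then isotopic to a $T^2$-invariant
structure. So $\Lambda$ is trivial, and there are no mixed tori.

Otherwise, every convex torus parallel to $\partial N$ belongs, up to isotopy, to a
decomposition $T_0,\ldots,T_m$ into basic slices. Fix such a decomposition. A basic slice
is a $T^2$-invariant layer whose boundary tori have been made convex, by a perturbation
that is invariant in the direction of the dividing curves. So we may choose the
$T^2$-action such that
\begin{itemize}
\item[-] in a collar of $T_j$, the structure $\xi$ is invariant under the circle $v_j$;
\item[-] between these collars, $\xi$ is $T^2$-invariant and tangent to $\partial_z$.
\end{itemize}
For $j=1,\ldots,m$, let $W_j$ be the solid torus around $L_0$ bounded by an orbit in the
invariant part of the $j$th slice.

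The loop $\lambda(W_j,w)$ consists of contact structures. Its image in $G$ is a Dehn twist
along $\partial W_j$, so it lies in~$\Lambda$. For $w=v_{j-1}$ and $w=v_j$ we obtain the
twists along $T_{j-1}$ and~$T_j$. On $W_1$ and on $M\setminus W_m$, the structure $\xi$ is
isotopic relative to the boundary to a $T^2$-invariant one, by the uniqueness of standard
solid tori. Hence $\lambda(W_1,w)$ is contractible, and $\lambda(W_m,w)$ is homotopic to the
rotation of all of~$M$. The latter loops generate the image of $\pi_1\Diff_0(M)$. We conclude
that $\Lambda$ is generated by the loops $\lambda(W_j,w)$, for all decompositions and all
longitudes~$w$.

We now compare $W_j$ with $W_{j+1}$. On the invariant tori, $\partial_z$ is a non-zero section
of~$\xi$. Relative to this section, each half collar contributes a multiple of its own
dividing class to the Euler class. The $j$th slice has Euler class $\eps_j(v_j-v_{j-1})$, so
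its two ends contribute $-\eps_jv_{j-1}$ and $\eps_jv_j$. A standard solid torus contributes
zero. Thus the Euler class of $W_j$ relative to $\partial_z$ is $e(T_j)-\eps_jv_j$, and that of
the collar of $T_j$ is $(\eps_j-\eps_{j+1})v_j$.

Within this collar we may take $C_\pm$ to consist of $v_j$-orbits. They are preimages of
two points under a map from the orbit annulus to $S^2$ that is constant on each boundary circle.
So they represent the same class
\[ \tfrac12(\eps_j-\eps_{j+1})v_j=:aw+b\mu_0.\]
Between the collars $C_\pm$ are empty. Let $a_\pm w\in H_1(W_j)$ be the classes of
$C_\pm\cap W_j$. On passing from $W_j$ to $W_{j+1}$, the linking number $\lk(C_+,C_-)$ increases by
\[ a_+b+a_-b+ab=b(a_++a_-+a).\]
If $T_j$ is not mixed, this is zero. If $T_j$ is mixed, then $aw+b\mu_0=\eps_jv_j$. In that case
$b=\pm w\bullet v_j$, and $(a_++a_-+a)w=e(T_j)$ in $H_1(M)$. By Lemma~\ref{lem:rotate},
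\[ [\lambda(W_{j+1},w)]-[\lambda(W_j,w)]=
\begin{cases}
\pm(w\bullet v_j)\,P(e(T_j)) & \text{if $T_j$ is mixed},\\
0 & \text{otherwise}.
\end{cases}\]
As $w$ runs through the longitudes, the numbers $w\bullet v_j$ generate $\Z$, since $v_j$ is
primitive. Together with $[\lambda(W_1,w)]=0$, this proves the proposition.
\end{proof}

\subsection{The lens spaces $L(p,1)$}
We now prove Corollary~\ref{cor:p1}. The two components of the positive Hopf link are smoothly
isotopic. For a Legendrian knot of this type with $\tb_{\Q}=\ttt+\frac1p$, the residue
\[ \rho:=p(\ttt+\rot_{\Q})\in\Z_{2p}\]
is unchanged by stabilisation. It therefore depends only on~$\xi$.

\subsubsection{The critical structures}
We claim that a critical structure satisfies
\begin{equation}
\label{eqn:critical}
(\rho,d_3)=\Bigl(p+r,\frac{3p-r^2}{4p}\Bigr)\;\;\;\text{for some}\;\;\;
r\in\{-p,-p+2,\ldots,p\}.
\end{equation}
For type (i) this follows from the invariants of the tight structures in
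\cite[Theorem~1.2~(a) and Section~4]{cgo}, since the connected sum raises $d_3$ by~$1$. For type
(ii), the half twist contains a convex torus of slope~$1$. By (T2), this torus has a standard solid
torus on one side and a tight one on the other. So $\xi$ contains an exceptional rational unknot
with $\ttt=1$. By \cite[Theorem~7.1]{geon15} there are $p+1$ such knots, and they are those in
\cite[Theorem~1.2~(e1)]{cgo}. This gives~\eqref{eqn:critical}.

A Lutz twist along a generator of $H_1(M)$ changes $\rho$ by $\pm2$, so $(\rho,d_3)$ determines the
homotopy class of~$\xi$. Hence there are at most $p$ critical structures.

On the other hand, the invariants listed in \cite{cgo} for the cases (c) and (d) all have the form
\[ (\rho,d_3)=\Bigl(p+s,\frac{7p-s^2}{4p}\Bigr)\;\;\;\text{with}\;\;\; s\equiv p\bmod2.\]
Equality with \eqref{eqn:critical} would require $s\equiv r$ modulo $2p$ and $(s-r)(s+r)=4p$. Since
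$s+r$ is even, this forces $s=\pm(p+1)$, which has the wrong parity. So these structures are not
critical.

\subsubsection{Computing $d(L)$}
Write $(x,y)$ for the class of slope $y/x$, with $\mu_0=(1,0)$. Its image in $H_1(M)=\Z_p$ is~$y$. For
$\ttt_0,\ttt_1>0$ the exterior decomposes along the path
\[ (\ttt_0,1),\;(1,0),\;(1,-1),\;\ldots,\;(1,-p),\;(\ttt_1,-p\ttt_1-1),\]
and for $\ttt_0=0<\ttt_1$ along the path
\[ (0,1),\;(1,-p),\;(\ttt_1,-p\ttt_1-1).\]
There are $p+2$ and $2$ slices, respectively, and the $i$th one contributes $-\eps_i$ to the Euler
class in~$\Z_p$.

If all signs agree, the exterior is universally tight and has no mixed tori. Then $e(\xi)=\pm2$ and
$d(L)=\gcd(p,2)$. Suppose the signs do not all agree. For the second path, $T_1$ is mixed and
$e(T_1)=\pm1$. In the first path the $p$ middle slices can be shuffled. Either this makes $T_1$
mixed, or only the last sign is different, in which case $T_{p+1}$ is mixed with
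$e(T_{p+1})=\pm(p+1)$. So $d(L)=1$, and part (1) of the corollary follows from
Theorem~\ref{thm:main}~(b2).

For $\ttt_0=0$ and $\ttt_1\leq0$ the shortest path is $(k,1-kp)$, $k=0,\ldots,|\ttt_1|$. Every slice
contributes $0\in\Z_p$, so $d(L)=p$. This gives part~(2).

\end{document}
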